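# Number-resolved master equation at arbitrary coupling: long-time counting statistics and a closure with time-uniform error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number-resolved master equation under the self-consistent Born approximation gives the exact mean current of a noninteracting conductor, but it has no error estimate for interacting devices or higher cumulants. We analyze an exact number-resolved hierarchy for a finite interacting device whose leads have positive temperatures and positive analytic spectral densities. If the device is irreducible, we prove that the counting generator has a simple dominant eigenvalue for every real counting field, with no restriction on tunneling strength, interaction or voltage. This gives a unique, exponentially attracting steady state, the existence of all cumulant rates, and a large-deviation principle. For Lorentzian and other rational spectral densities, we then close the hierarchy with $\exp[O(\ln^{2/3}(1/\varepsilon))]$ auxiliary matrices. For a fixed model, the closed equation reproduces the cumulant generating function per unit time to accuracy $\varepsilon$ at all times.

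## I. Introduction

The electrons passing through a small conductor are conveniently counted by means of the device state $\rho^{(n)}$ conditioned on the count $n$ [1–3]. To second order in the tunneling, it obeys

$$
\dot\rho^{(n)}=-i\mathcal L\rho^{(n)}-\sum_{j=0,\pm1}\mathcal R_j\rho^{(n+j)},\qquad \mathcal L=[H_S,\,\cdot\,]. \tag{1}
$$

The distribution $P(n,t)=\mathrm{Tr}\,\rho^{(n)}(t)$ yields the current, the noise and the full counting statistics [4]. At long times these are read from a single eigenvalue of the counting generator.

Equation (1) requires a large bias. Li's review [1] presents a remedy based on the self-consistent Born approximation (SCBA) [5]. It recovers the exact mean current of noninteracting devices and the equation-of-motion description of the Kondo effect. Its accuracy is otherwise uncontrolled. Hierarchical equations of motion [6] are formally exact and can carry counting fields [7], but two gaps keep them from being a controlled theory of stationary transport.

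The first concerns the long-time limit itself. The proofs known to us for general interacting devices need a small parameter. Steady states and large-deviation functions of spin–fermion and spin–boson models have been constructed at weak coupling [8–10]. In Ref. [10], the allowed coupling also shrinks as the range of the counting field grows. Steady states of interacting dots have been constructed for weak interaction, with the strongly correlated case listed as open [11].

The second concerns truncation. General bounds on the error caused by approximating a bath apply over a prescribed time interval [12,13]. For a class of baths that includes Lorentzians, Ref. [14] computes impurity correlators at cost $\exp[O(\ln^2((t+1/T)/\varepsilon))]$. Vadimov [15] proves spectral convergence for truncated bosonic hierarchies, but his stability theorem assumes that the exact hierarchy is stable and gapped.

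In this article we close both gaps for electron transport, under the two assumptions stated in Sec. II, where we also derive the hierarchy. In Sec. III we prove that it has a simple dominant eigenvalue at arbitrary coupling. In Sec. IV we construct the finite closure and bound its error. Section V applies the results to devices considered in Ref. [1], and Sec. VI concludes.

## II. General Formalism

### A. Transport set-up

With $\hbar=e=k_B=1$, consider

$$
H=H_S+\sum_{c,k}\epsilon_{ck}d^\dagger_{ck}d_{ck}+\sum_c\big(F_c^\dagger a_c+a_c^\dagger F_c\big),\qquad F_c=\sum_k t_{ck}d_{ck}. \tag{2}
$$

The device has a finite-dimensional state space with fermion parity $\eta$. The Hamiltonian $H_S$ is even and otherwise arbitrary, and the $a_c$ are odd.

Each of the finitely many channels $c$ belongs to a lead $\alpha=\alpha(c)$, with chemical potential $\mu_\alpha$ and temperature $T_\alpha$. Its spectral density is $\Gamma_c(\omega)=2\pi\sum_k|t_{ck}|^2\delta(\omega-\epsilon_{ck})$. The Lorentzian coupling matrices of Ref. [1] take this form after diagonalization. We assume:

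**(A)** All $T_\alpha>0$. Each $\Gamma_c$ is strictly positive on the real axis. It is analytic and bounded in a strip around that axis, and $\int|\Gamma_c(\omega+iy)|\,d\omega$ is uniformly bounded in the strip.

**(B)** Only multiples of the identity commute with $H_S$ and with all $a_c$ and $a_c^\dagger$.

Initially the leads are thermal, and the device is in any state $\rho_0$ that commutes with $\eta$.

Write $j=(c,\sigma)$ and $\bar j=(c,-\sigma)$, where $\sigma=+$ refers to $F_c^\dagger$ and $\sigma=-$ to $F_c$. Set $\Gamma_j=\Gamma_c/[1+e^{\sigma(\omega-\mu_\alpha)/T_\alpha}]$. In the Araki–Wyss representation [16], the thermal state is the vacuum $\Omega$ of fermions $b_j(\omega)$, and

$$
F_j(t)=B_j(t)+B^\dagger_{\bar j}(t),\qquad B_j(t)=\int d\omega\,\sqrt{\Gamma_j(\omega)/2\pi}\;e^{i\sigma\omega t}\,b_j(\omega). \tag{3}
$$

These operators are bounded. We represent the physical lead operators as $\eta\otimes F_j$, so that they anticommute with $a_c\otimes1$.

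Let $n_\alpha$ be the number of electrons gained by lead $\alpha$ between measurements at times $0$ and $t$, and let $x_\alpha$ be its counting field. Conjugating the Hamiltonian with $\exp(-\sum_\alpha x_\alpha N_\alpha/2)$ gives, in the interaction picture of the leads,

$$
H_x(t)=H_S+\sum_j e^{-\sigma x_\alpha/2}\,Q_j\otimes F_j(t),\qquad Q_j=\eta A_j, \tag{4}
$$

where $A_{(c,+)}=a_c$ and $A_{(c,-)}=-a_c^\dagger$. If $U_x(t)$ is the propagator of $H_x$, then

$$
\sum_n e^{-x\cdot n}\rho^{(n)}(t)=\mathrm{Tr}_{\rm leads}\big[U_x\,(\rho_0\otimes|\Omega\rangle\langle\Omega|)\,U_{-x}^{-1}\big].
$$

For real $x$, the generating function is therefore a squared norm:

$$
Z(x,t)\equiv\sum_n e^{-x\cdot n}P(n,t)=\|\Psi_t\|^2,\qquad \Psi_t=U_x(t)\,\rho_0^{1/2}\otimes\Omega . \tag{5}
$$

Here device matrices carry the Hilbert–Schmidt norm.

### B. Number-resolved hierarchy

The leads enter through the functions

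$$
K_j^L(\tau)=\int\frac{d\omega}{2\pi}e^{i\sigma\omega\tau}\Gamma_j(\omega),\qquad K_j^R(\tau)=\int\frac{d\omega}{2\pi}e^{i\sigma\omega\tau}\Gamma_{\bar j}(\omega). \tag{6}
$$

For $\tau\ge0$ we represent them on an auxiliary Hilbert space $\mathfrak h=\oplus_j\mathfrak h_j$ as

$$
K_j^{L,R}(\tau)=\langle u_j,e^{-\tau D}v_j^{L,R}\rangle,\qquad \|e^{-\tau D}\|\le e^{-\nu\tau},\quad \nu>0. \tag{7}
$$

The vectors $u_j,v_j^{L,R}$ lie in $\mathfrak h_j$, and $D$ preserves each $\mathfrak h_j$.

Assumption (A) always provides such a representation. Shift the contour in Eq. (6) to $\mathrm{Im}\,\omega=\sigma\nu$ with $\nu$ small, and take $\mathfrak h_j=L^2(\mathbb R)$ and $D=\nu-i\sigma\omega$. If $g^{L,R}$ are the shifted integrands at $\tau=0$, put $u_j=(|g^L|+|g^R|)^{1/2}$ and $v_j^{L,R}=g^{L,R}/u_j$. We call this the *continuous representation*. A discrete one is constructed in Sec. IV.

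Let $f(h)$ and $f^\dagger(h)$ be fermion operators over $\mathfrak h$, with parity $\Sigma$, and let $\mathbb D$ be the second quantization of $D$. The hierarchy vector $\varrho$ is a device matrix with components in this auxiliary Fock space. Write $Y^L\rho=Y\rho$ and $Y^R\rho=\rho Y$. Then $\rho^{(n)}$ is the vacuum component of the solution of

$$
\dot\varrho^{(n)}=-(i\mathcal L+\mathbb D)\varrho^{(n)}-i\sum_j\Big[Q_j^L\,\Xi_j^L\,\varrho^{(n)}-Q_j^R\,\Sigma\,\Xi_j^R\,\varrho^{(n+\sigma e_\alpha)}\Big], \tag{8}
$$

where $e_\alpha$ is the unit vector of lead $\alpha$ and

$$
\Xi_j^L=f(u_j)+f^\dagger(v^L_{\bar j}),\qquad \Xi_j^R=f(u_j)-f^\dagger(v^R_{\bar j}).
$$

The initial condition is $\varrho^{(n)}(0)=\delta_{n0}|{\rm in}\rangle$, with $|{\rm in}\rangle=\rho_0\otimes|{\rm vac}\rangle$.

To verify Eq. (8), expand $U_x$ and $U_{-x}^{-1}$ in their norm-convergent Dyson series. Let $\Sigma_B$ be conjugation by the lead parity, and introduce the superfermions $\Phi_j^L=F_j^L$ and $\Phi_j^R=\Sigma_BF_j^R$ (compare Ref. [17]).

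The maps $B^L$ and $\Sigma_BB^{\dagger R}$ annihilate $|\Omega\rangle\langle\Omega|$, while the trace annihilates $X^L-\Sigma_BX^R$ for $X=B,B^\dagger$. Each $\Phi$ is a sum of terms of these two kinds, and all their anticommutators are numbers. Wick's theorem therefore applies. For $t>s$ and $b=L,R$, the only nonzero contractions are

$$
\langle\Phi_j^b(t)\Phi^L_{\bar j}(s)\rangle=K_j^L(t-s),\qquad \langle\Phi_j^b(t)\Phi^R_{\bar j}(s)\rangle=-K_j^R(t-s).
$$

By Eq. (7), the operators $\Xi$, propagated with $e^{-\tau\mathbb D}$, have the same contractions. After $k$ vertices, both $\Sigma_B$ and $\Sigma$ equal $(-1)^k$. Finally, each contraction joins $j$ to $\bar j$, so the counting factors can be replaced by $1$ on left vertices and $e^{\sigma x_\alpha}$ on right vertices. This gives Eq. (8) term by term.

After summation with $e^{-x\cdot n}$, the generator is

$$
\mathbb L=-i\mathcal L-\mathbb D+\mathbb V,\qquad \mathbb V=-i\sum_j\big[Q_j^L\Xi_j^L-e^{\sigma x_\alpha}Q_j^R\Sigma\,\Xi_j^R\big], \tag{9}
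$$

with $\mathbb V$ bounded, and

$$
Z(x,t)=\langle{\rm out}|G_t|{\rm in}\rangle,\qquad G_t=e^{t\mathbb L},\qquad \langle{\rm out}|=\mathrm{Tr}\otimes\langle{\rm vac}|. \tag{10}
$$

The derivation is unchanged if device operators are inserted on either side at intermediate times. They appear as factors $Y^L$ or $Y^R$ between propagators $G$.

The parity $\Theta=\eta^L\eta^R\Sigma$ commutes with $\mathbb L$. Both boundary vectors lie in the *even sector* $\Theta=1$.

Keeping at most one $f$ quantum gives the time-nonlocal Born equation. The SCBA dresses the one-quantum propagator with a Born self-energy, and so retains a subset of the two-quantum terms.

## III. Counting Statistics and Large-Deviation Analysis

**Theorem 1.** *Assume (A) and (B). For every real $x$ there are a real number $\Lambda(x)$, a gap $g>0$ and a rank-one projection $\mathcal P_+$ such that $G_t=e^{\Lambda t}[\mathcal P_++O(e^{-gt})]$ on the even sector. For every $\rho_0$,*

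$$
Z(x,t)=z(x,\rho_0)\,e^{\Lambda(x)t}\,[1+O(e^{-gt})],\qquad z(x,\rho_0)>0. \tag{11}
$$

*The function $\Lambda$ is real analytic in $x$ and in the matrix elements of $H_S$ and $a_c$. The expansion extends uniformly to a complex neighborhood of each real $x$.*

In the notation of Ref. [1], $\Lambda=-\lambda$. Perron–Frobenius theorems for Lindblad equations [18] do not apply directly, because $\mathbb L$ is not of Lindblad form. We use the positivity in Eq. (5) instead. Throughout the proof, $x$ is real and fixed.

### A. The leading spectrum is discrete

Define $\Lambda=\lim_{t\to\infty}t^{-1}\ln\|G_t\|$ on the full hierarchy space, including the odd sector. It is finite, since the boundedness of $H_x$ gives $Z\ge e^{-Ct}$.

We first show that, in the continuous representation, the distance of $G_t$ from the compact operators satisfies

$$
\|G_t\|_{\rm ess}\le e^{-\nu t}\|G_t\|. \tag{12}
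$$

Pass to the interaction picture of the anti-Hermitian part of $\mathbb D$. The vectors $u_j$ and $v_j^{L,R}$ become continuous curves in $\mathfrak h$. On $[0,t]$ these curves lie within $\epsilon$ of a finite-dimensional subspace $\mathfrak h_0$. Projecting them onto $\mathfrak h_0$ changes the propagator by $O(\epsilon)$ in norm.

Quanta in $\mathfrak h_0^\perp$ are now spectators. The sector without spectators is finite dimensional, and its propagator has norm at most $\|G_t\|+O(\epsilon)$. With $k$ spectators, this propagator is multiplied by $e^{-k\nu t}$. For odd $k$ the right vertices also change sign, which is undone by unitary conjugation with $\eta^R$. Letting $\epsilon\to0$ proves Eq. (12).

When the essential growth rate of a semigroup is below its growth rate, the leading spectrum consists of finitely many eigenvalues of finite algebraic multiplicity, and the remainder grows more slowly [19]. Thus, with $\tilde G_t=e^{-\Lambda t}G_t$,

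$$
\tilde G_t=\tilde G_t\mathcal P+O(e^{-gt}),\qquad \tilde G_t\mathcal P=\sum_\theta e^{i\theta t}p_\theta(t). \tag{13}
$$

Here $\mathcal P\neq0$ is a finite-rank spectral projection, the sum is over finitely many real $\theta$, and the $p_\theta$ are matrix polynomials. The second formula defines $\tilde G_t\mathcal P$ for negative $t$ as well.

Let $m$ be the largest degree of the $p_\theta$. Let $\mathcal K=\mathrm{ran}\,\mathcal P$, and let $\mathcal K_+$ be its even part. We will show that $m=0$ and $\dim\mathcal K_+=1$.

### B. Device insertions generate the leading subspace

A *word* is a product

$$
\mathbf y=Y_k\tilde G_{s_k-s_{k-1}}Y_{k-1}\cdots\tilde G_{s_2-s_1}Y_1,\qquad s_1\le\dots\le s_k .
$$

It is *elementary* if each letter $Y_i$ is one of the $A_j^L$ or $A_j^R$. Define

$$
\begin{aligned}
r(\mathbf y)&=\tilde G_{-s_k}\mathcal P\;\mathbf y\;\tilde G_{s_1}|{\rm in}\rangle &&(s_i\ge0),\\
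l(\mathbf y)&=\langle{\rm out}|\tilde G_{-s_k}\;\mathbf y\;\tilde G_{s_1}\mathcal P &&(s_i\le0),\\
E(\mathbf y)&=\tilde G_{-s_k}\mathcal P\;\mathbf y\;\tilde G_{s_1}\mathcal P &&(s_i\in\mathbb R).
\end{aligned} \tag{14}
$$

The empty word gives $\mathcal P|{\rm in}\rangle$, $\langle{\rm out}|\mathcal P$ and $\mathcal P$, respectively.

**Lemma 1.** *As $\mathbf y$ runs over elementary words, the $r(\mathbf y)$ span $\mathcal K$ and the $l(\mathbf y)$ span its dual. The $E(\mathbf y)$ of even length, restricted to $\mathcal K_+$, span all linear maps of $\mathcal K_+$.*

*Proof.* A linear functional that annihilates one of the three families has the form

$$
\ell(\mathbf y)=\sum_i\langle\phi_i(s_k)|\,\mathbf y\,|\psi_i(s_1)\rangle .
$$

The sum is finite, and $\phi_i,\psi_i$ are polynomially bounded left and right solutions of the evolution $\tilde G$ on the relevant time domain. In the third case both are even, so $\ell$ also vanishes on elementary words of odd length. It suffices to prove $\sum_i|\psi_i(0)\rangle\langle\phi_i(0)|=0$. We do this by enlarging the set of letters for which $\ell$ vanishes.

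*(i) Parity.* The operator $\Theta$ commutes with $\tilde G$ and anticommutes with the elementary letters. In each of the three cases it equals $1$ on at least one end. It may therefore be added as a letter.

*(ii) Auxiliary fermions.* Put $\hat f=\eta^Lf$ and $\hat\Xi=\eta^L\Xi$. Then

$$
\mathbb V=-i\sum_j\big[\hat\Xi_j^LA_j^L-e^{\sigma x_\alpha}A_j^R\,\Theta\,\hat\Xi_j^R\big]. \tag{15}
$$

The operators $\hat f$ and $\hat f^\dagger$ anticommute with $A_j^L$ and $\Theta$, and commute with $A_j^R$. Hence $[\hat f(h),\mathbb V]$ and $[\hat f^\dagger(h),\mathbb V]$ are combinations of $A_j^L$ and $A_j^R\Theta$, with coefficients $O(\|h\|)$. With $h_s=e^{-sD^\dagger}h$, Duhamel's formula gives

$$
\hat f(h)\tilde G_\tau=\tilde G_\tau\hat f(h_\tau)+\int_0^\tau ds\,\tilde G_s\,[\hat f(h_s),\mathbb V]\,\tilde G_{\tau-s}. \tag{16}
$$

Use Eq. (16) to move a letter $\hat f$ toward earlier times. Every integral term, and every contraction with an $\hat f^\dagger$, has fewer auxiliary letters. The remaining term either reaches $|{\rm in}\rangle$ and vanishes, or tends to zero at time $-\infty$, because $\|h_s\|\le e^{-\nu s}\|h\|$ while all other factors grow polynomially.

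A letter $\hat f^\dagger$ is moved toward later times in the same way. By induction on the number of auxiliary letters, $\ell$ vanishes on all words that contain them.

*(iii) Removing the coupling.* By Eq. (15), $\mathbb V$ is now an allowed letter. Expand $e^{\tau(\mathbb L-\mathbb V)}$ in its Dyson series around $G$. It follows that $\ell$ also vanishes on words propagated with the decoupled evolution $e^{-\tau(i\mathcal L+\mathbb D)}$.

Take such words in a window of length $\tau$ adjacent to time zero. Their elementary letters produce left and right multiplications by products of $A_j(s)=e^{iH_Ss}A_je^{-iH_Ss}$. By analyticity in the times, their span contains the products with arbitrary real times.

The unital $*$-algebra $\mathcal B$ generated by the $A_j(s)$ is the full matrix algebra. Indeed, $[H_S,\cdot\,]$ is a derivation of $\mathcal B$, so it equals $[H',\cdot\,]$ on $\mathcal B$ for some $H'\in\mathcal B$. Then $H_S-H'$ commutes with $\mathcal B$, and hence with $H_S$. By (B) it is a scalar. Thus $H_S\in\mathcal B$, and (B) says that $\mathcal B$ has trivial commutant.

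Placing auxiliary letters at the start of the window and letting $\tau\to0$, we obtain

$$
\sum_i\langle\phi_i(0)|\,Y\otimes X\,|\psi_i(0)\rangle=0
$$

for every device superoperator $Y$ and every polynomial $X$ in $f,f^\dagger$. These operators span a strongly dense set of bounded operators, which proves the lemma. ∎

### C. Insertions as bounded observables of the leads

For smooth, compactly supported $h$, define the *probe* $\beta=\eta\otimes\int d\omega\,h(\omega)b_j(\omega)$. It annihilates $\Psi_0$ and anticommutes with the operators $A_{j'}$. Moreover,

$$
[\beta,H_x(s)]=k(s)A_{\bar j},\qquad k(s)=e^{\sigma x_\alpha/2}\int d\omega\,h(\omega)\sqrt{\Gamma_j(\omega)/2\pi}\;e^{-i\sigma\omega s}. \tag{17}
$$

By (A), $\Gamma_j$ is smooth and nowhere zero. Therefore $k$ can be any function whose Fourier transform is smooth and compactly supported. Such functions are dense in Schwartz space.

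Commuting $\beta$ through $U_x(t)$ inserts $-i\int_0^tds\,k(s)A_{\bar j}$ into the evolution. A product of probes gives the corresponding insertions with fermionic time ordering.

Call $O=X^\dagger Y$ a *monomial* if $X$ and $Y$ are products of probes, and call it even if their total number is even. By Sec. II B,

$$
e^{-\Lambda t}\langle\Psi_t,O\Psi_t\rangle=\int_{0\le s_i\le t}d\mathbf s\;k_O(\mathbf s)\,\langle{\rm out}|\tilde G_{t-s_{\max}}\,\mathbf y(\mathbf s)\,\tilde G_{s_{\min}}|{\rm in}\rangle . \tag{18}
$$

The word $\mathbf y(\mathbf s)$ is elementary, with left letters from $Y$ and right letters from $X$. The weight $k_O$ is a product of functions $k$ and $k^*$, times a phase that depends only on the ordering of the times.

Define $r_O$, $l_O$ and $E_O$ by integrating the three objects in Eq. (14) against $k_O$ over their time domains. Extend these definitions linearly to polynomials $O$.

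Lemma 1 also holds for the smeared objects. If a functional annihilates all of them, the corresponding polynomially bounded integrand vanishes as a tempered distribution. It then vanishes on each ordering sector by continuity. Since $r_O$ and $l_O$ have the parity of $O$, even $O$ suffice to span $\mathcal K_+$ and its dual.

Let $O^{(\tau)}$ be $O$ with each $k(s)$ replaced by $k(s-\tau)$. This is a unitary transformation, so $\|O^{(\tau)}\|=\|O\|$. For fixed monomials $O_0,\dots,O_N$, $t=N\tau$ and $\tau\to\infty$, we claim that

$$
e^{-\Lambda t}\big\langle\Psi_t,\,O_N^{(N\tau)}\cdots O_1^{(\tau)}O_0\,\Psi_t\big\rangle=\pm\, l_{O_N}\tilde G_\tau E_{O_{N-1}}\tilde G_\tau\cdots E_{O_1}\tilde G_\tau\, r_{O_0}+o(1). \tag{19}
$$

The sign is $+$ when all $O_i$ are even.

To see this, note that anticommutators between probes belonging to different $O_i$ decay faster than any power of $\tau$. Up to such errors, the operator on the left is $\pm(X_N\cdots X_0)^\dagger Y_N\cdots Y_0$, with the time shifts understood. Apply Eq. (18) to it.

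Since the $k$ are Schwartz functions, we may confine the times belonging to $O_i$ to within $\tau/4$ of $i\tau$. The groups then do not interleave, so the weight factorizes. By Eq. (13), the propagator between groups may be replaced by $\tilde G\mathcal P$. Removing the confinement gives Eq. (19). Each error is a rapidly decreasing factor times a polynomially bounded one.

The left side of Eq. (19) is an expectation value in the vector $\Psi_t$. With $\tilde Z(t)=e^{-\Lambda t}Z(x,t)$, Eq. (5) therefore gives

$$
\big|l_{O_N}\tilde G_\tau E_{O_{N-1}}\cdots E_{O_1}\tilde G_\tau r_{O_0}\big|\le\tilde Z(N\tau)\prod_{i=0}^N\|O_i\|+o(1). \tag{20}
$$

By linearity of Eq. (19), this also holds for even polynomials $O_i$.

### D. Simplicity of the leading eigenvalue

By simultaneous Diophantine approximation, choose $\tau_p\to\infty$ such that $e^{i\theta\tau_p}\to1$ for every $\theta$ in Eq. (13). Then $\tau_p^{-m}\tilde G_{\tau_p}$ tends to a nonzero operator $\mathcal J$.

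*The leading growth is visible in $Z$.* By Lemma 1, there are monomials with $l_{O_1}\mathcal Jr_{O_0}\ne0$. Equation (20) with $N=1$ gives $\tilde Z(\tau_p)\ge c\,\tau_p^m$ for large $p$, with $c>0$. Hence

$$
\langle{\rm out}|\mathcal J|{\rm in}\rangle>0. \tag{21}
$$

In particular, $\mathcal J$ is nonzero on $\mathcal K_+$.

*There are no nontrivial Jordan blocks.* Lemma 1 now provides even polynomials with $l_{O_2}\mathcal JE_{O_1}\mathcal Jr_{O_0}\neq0$. Equation (20) with $N=2$ gives

$$
c\,\tau_p^{2m}\le\tilde Z(2\tau_p)\le C\tau_p^m .
$$

Thus $m=0$, the function $\tilde Z$ is bounded, and $\tilde G_{\tau_p}\to\mathcal P$.

*The space $\mathcal K_+$ is one dimensional.* Let $O_0$, $O$ and $O_2$ be even and Hermitian. Their widely separated translates commute asymptotically in norm, so Eq. (19) shows that $l_{O_2}E_Or_{O_0}$ is real.

Choose bases $r_b$ of $\mathcal K_+$ and $l_a$ of its dual that come from even Hermitian polynomials. The matrix $(l_ar_b)$ is real and invertible. Hence $E_O$ is a real matrix in the basis $r_b$ whenever $O$ is even and Hermitian. These matrices span all complex matrices over $\mathbb C$, so they comprise all real matrices.

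Suppose that $\dim\mathcal K_+\ge2$. Then some even Hermitian $O$ has an $E_O$ with eigenvalue $-i$. In Eq. (20) take $O_1=\dots=O_{N-1}=1+i\xi O$ with $\xi>0$, and let $\tau=\tau_p\to\infty$. We obtain

$$
\big|l_a(1+i\xi E_O)^{N-1}r_b\big|\le C\,(1+\xi^2\|O\|^2)^{(N-1)/2},
$$

with $C$ independent of $N$. The spectral radius formula then requires $1+\xi\le(1+\xi^2\|O\|^2)^{1/2}$, which is false for small $\xi$. Therefore $\dim\mathcal K_+=1$.

It follows that $\tilde Z(t)=e^{i\theta t}z+O(e^{-gt})$, with $z>0$ by Eq. (21). Since $Z$ is real, $\theta=0$.

Finally, $x$, $H_S$ and $a_c$ enter $\mathbb L$ through bounded terms, so $G_1$ depends analytically on them in norm. A simple isolated eigenvalue and its projection are analytic under such perturbations, and its strict dominance persists [20]. This proves Theorem 1. ∎

### E. Steady state, cumulants and rare events

At $x=0$ we have $\Lambda=0$ and $\langle{\rm out}|\mathbb L=0$. Hence $\mathcal P_+=|\varrho_{\rm st}\rangle\langle{\rm out}|$, and the device approaches one steady state exponentially from every $\rho_0$.

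Equation (11) may be differentiated near $x=0$, because it holds on a complex neighborhood. For any lead, the cumulants are

$$
C_k(t)=t\,(-\partial_x)^k\Lambda(0)+\text{const}+O(e^{-gt}).
$$

The stationary current, the zero-frequency noise and all higher cumulant rates are thus finite and independent of $\rho_0$. Taking $x=-i\chi/\sqrt t$ gives the central limit theorem.

Since $\Lambda$ is finite and differentiable for all real $x$, the Gärtner–Ellis theorem [21] gives a full large-deviation principle for $I=n/t$, with rate function $\sup_x[-x\cdot I-\Lambda(x)]$. Analyticity excludes a dynamical phase transition at any finite real counting field.

## IV. Finite Closure of the Hierarchy

### A. Construction

Suppose now that each $\Gamma_c$ is also rational. We evaluate Eq. (6) by residues and choose $R>0$ larger than $|\mathrm{Im}\,\omega|$ for every pole of the $\Gamma_c$. The following construction is made for each $j$.

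The poles with $|\mathrm{Im}\,\omega|<R$ give a finite sum of polynomials times decaying exponentials. Represent them by Jordan blocks, with off-diagonal entries scaled so that $\mathrm{Re}\,D>0$. We call this finite-dimensional part block $0$.

The remaining poles give $\sum_kc_k^{L,R}e^{(i\sigma\mu_\alpha-\nu_k)\tau}$, where $\nu_k=(2k-1)\pi T_\alpha\ge R$ and

$$
|c_k^{L,R}|=T_\alpha|\Gamma_c(\mu_\alpha+i\sigma\nu_k)|\le C/\nu_k^2 .
$$

For $p\ge1$, let block $p$ contain the frequencies in $[R_p,5R_p/4)$, with $R_p=R(5/4)^{p-1}$. Empty blocks are omitted. A block has $O(R_p)$ frequencies $\zeta_0,\zeta_1,\dots$, and its coefficients satisfy $\sum|c_k^{L,R}|\le C/R_p$. On an orthonormal basis $e_{pq}$, with one vector per frequency and $e_{p,-1}=0$, define

$$
\begin{aligned}
De_{pq}&=(\zeta_q-i\sigma\mu_\alpha)e_{pq}-\tfrac12R_p\,e_{p,q-1},\qquad u_{pq}=R_p^{-1/2}\delta_{q0},\\
v^{L,R}_{pq}&=R_p^{1/2}\sum_{k\in\text{block }p}c_k^{L,R}\prod_{i<q}\frac{2(\zeta_i-\nu_k)}{R_p}.
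\end{aligned} \tag{22}
$$

By Opitz's formula for functions of a bidiagonal matrix [22], $\langle e_{p0},e^{-\tau D}e_{pq}\rangle$ equals $e^{i\sigma\mu_\alpha\tau}(-R_p/2)^q$ times the divided difference of $e^{-\tau\zeta}$ at $\zeta_0,\dots,\zeta_q$. Newton's interpolation formula is exact at its nodes, so Eq. (22) reproduces the block's contribution to $K_j^{L,R}$ exactly. Each factor in the product has modulus at most $1/2$. Thus $|v^{L,R}_{pq}|\le C2^{-q}R_p^{-1/2}$, which is square summable.

Give the mode $e_{pq}$ the weight $w=p+q$, and give the modes of block $0$ the weight $w=1$. For $0\le\kappa\le1/10$ and some $\nu>0$,

$$
\|e^{\kappa w}u_j\|\le C,\qquad \mathrm{Re}\big(e^{-\kappa w}De^{\kappa w}\big)\ge\nu w . \tag{23}
$$

The first bound holds because $e^{1/5}<5/4$. For the second, the real part on block $p$ is at least $R_p(1-e^\kappa/2)$, while $p+q=O(R_p)$. In particular, Eq. (7) holds.

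Let $W$ be the total weight of the occupied modes, and let $\Pi$ project onto $W\le M$. **The closure is Eq. (8) with all components of weight greater than $M$ set to zero.** Its generator is $\Pi\mathbb L\Pi$. We denote its generating function by $Z_M$ and its unconditional device matrix by $\rho_M$.

**Theorem 2.** *Assume (A) and (B), with rational $\Gamma_c$. For each $n$, or each $x$, the closure contains at most $\exp(CM^{2/3})$ device matrices. Every compact set of real counting fields has a complex neighborhood on which, for $M\ge M_0$,*

$$
\left|\ln\frac{Z_M(x,t)}{Z(x,t)}\right|\le C\,t\,e^{-M/10}\qquad\text{for all }t\ge0 . \tag{24}
$$

*Moreover, $\sup_{t\ge0}\|\rho_M(t)-\rho(t)\|\le Ce^{-M/10}$. The constants may depend on the model, on $\rho_0$ and on the compact set, but not on $t$ or $M$.*

The logarithm is continued from $t=0$. By Cauchy's estimate, the error in $C_k(t)/t$ is at most $Ck!\,r_0^{-k}e^{-M/10}$ for some $r_0>0$, for all $k$ and all $t$, including $t\to\infty$.

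Accuracy $\varepsilon$ therefore requires only $M=10\ln(1/\varepsilon)+O(1)$. The number of matrices is $\exp[O(\ln^{2/3}(1/\varepsilon))]$, which grows more slowly than any positive power of $1/\varepsilon$.

### B. Size of the closure and decay in the weight

There are $O(k)$ modes of weight $k$, and each is occupied at most once. For $0<s\le1$, the number of retained components is thus at most

$$
e^{sM}\prod_{\rm modes}(1+e^{-sw})\le\exp(sM+C/s^2).
$$

The choice $s=M^{-1/3}$ proves the size bound.

**Lemma 2.** *Let $\kappa:[0,t]\to[0,1/10]$ be continuous and piecewise linear, with $\kappa'\le\nu$. Then $\|e^{-\kappa(0)W}G_te^{\kappa(t)W}\|\le e^{bt}$, where $b$ is locally uniform in complex $x$.*

*Proof.* Expand $G_t$ in the bounded operator $\mathbb B=-i\mathcal L+\mathbb V$, and label each vertex by its distance $s$ from the final time. Insert $e^{\kappa(s)W}e^{-\kappa(s)W}$ on both sides of it. The vertex becomes $e^{-\kappa W}\mathbb Be^{\kappa W}$, in which $u$ is replaced by $e^{\kappa w}u$ and $v$ by $e^{-\kappa w}v$. By Eq. (23), its norm is bounded by a constant $b$.

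The free propagation between $s$ and $s'$ acts on each quantum as

$$
S(s')=e^{-\kappa(s)w}e^{-(s'-s)D}e^{\kappa(s')w}.
$$

On each finite block, $\partial_{s'}S=S\,[\kappa'w-e^{-\kappa w}De^{\kappa w}]$ and $S(s)=1$. The bracket has nonpositive real part, so $S$ and its action on Fock space are contractions. Summing the Dyson series proves the lemma. ∎

Take $\kappa(s)=\min(\nu s,1/10)$. Since $e^{-\kappa W}$ is compact for $\kappa>0$, so is $G_t$ for $t>0$. This replaces Eq. (12), and the proof of Theorem 1 applies to the present representation.

Let $\Pi_0$ project onto the auxiliary vacuum, and put $\delta=e^{-M/10}$. The preceding choice of $\kappa$ and the constant choice $\kappa=1/10$ give, respectively,

$$
\|G_t(1-\Pi)\|\le e^{bt}e^{-M\min(\nu t,\,1/10)},\qquad \|\Pi_0G_t(1-\Pi)\|\le e^{bt}\delta . \tag{25}
$$

### C. Error at all times

We work in the even sector and in a small complex neighborhood of one real $x$. Finitely many such neighborhoods cover a compact set.

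By Eq. (22), $\mathbb D$ never raises the weight. Define

$$
\mathbb S=(1-\Pi)\mathbb B\Pi,\qquad G'_t=e^{t(\mathbb L-\mathbb S)} .
$$

Then $G'_t$ preserves the range of $\Pi$ and coincides there with the propagator of the closure. The norm of $\mathbb S$ is bounded independently of $M$, and

$$
G_t-G'_t=\int_0^tds\,G_{t-s}(1-\Pi)\,\mathbb S\,G'_s . \tag{26}
$$

By Eq. (25), $\|G_t-G_t'\|=O(1/M)$ on bounded time intervals. For large $M$, the simple dominant eigenvalue of $G_1$ therefore persists for $G'_1$. The resolvents are uniformly bounded on a circle that separates it from the rest of the spectrum. Hence

$$
G'_t=e^{\Lambda't}\big[\mathcal P'_++O(e^{-g't})\big] \tag{27}
$$

uniformly in $M$ and $x$, with $g'>0$, $\Lambda'\to\Lambda$ and $\mathcal P_+'\to\mathcal P_+$.

The eigenvalue converges much faster than $1/M$. Let $\phi$ be the leading left eigenvector of $\mathbb L$ and $\psi'$ the leading right eigenvector of $\mathbb L-\mathbb S$. Normalize them to be uniformly bounded with $\langle\phi|\psi'\rangle=1$. Then $\Lambda-\Lambda'=\langle\phi|\mathbb S|\psi'\rangle$. With $t_0=1/(10\nu)$, we have $\langle\phi|=e^{-\Lambda t_0}\langle\phi|G_{t_0}$, so Eq. (25) gives

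$$
|\Lambda-\Lambda'|\le C\delta . \tag{28}
$$

Next, for all $t\ge0$,

$$
\|\Pi_0G_t(1-\Pi)\|\le C\delta\,e^{t\,\mathrm{Re}\Lambda}. \tag{29}
$$

For $t\le t_0$ this is the second bound in Eq. (25). For $t>t_0$, write $G_t=G_{t-t_0}G_{t_0}$ and use the first bound together with Theorem 1.

After shrinking the neighborhood, we also have $|Z|\ge c\,e^{t\,\mathrm{Re}\Lambda}$ for all $t$. This follows from Eq. (11) at long times, and from continuity and positivity at real $x$ on bounded intervals. Equations (26)–(29) now imply

$$
|Z_M/Z-1|\le C\delta t\,e^{C\delta t}.
$$

This proves Eq. (24) for $\delta t\le c_1$, where $c_1$ is a small constant.

For $\delta t\ge c_1$, Eqs. (11) and (27) give

$$
Z_M/Z=e^{(\Lambda'-\Lambda)t}[1+o(1)]
$$

uniformly as $M\to\infty$. The branches of the logarithm match at $\delta t=c_1$, where both expressions are close to $1$. Its modulus is thus at most $C\delta t+1\le(C+1/c_1)\delta t$. This proves Eq. (24) at all times.

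Finally, set $x=0$. Since $\langle{\rm out}|\mathbb S=0$, we have $\Lambda'=0$, and $G'_t$ is bounded. Since $\mathcal P_+(1-\Pi)=0$, the right side of Eq. (29) improves to $C\delta e^{-gt}$. Integrating Eq. (26) gives $\|\rho_M(t)-\rho(t)\|\le C\delta$, which completes the proof of Theorem 2. ∎

## V. Illustrative Examples

We take Lorentzian leads at positive temperature, so only (B) needs to be checked.

### A. Interacting quantum dot

For $H_S=\sum_s\epsilon_sn_s+Un_\uparrow n_\downarrow$, the coupled operators $a_\uparrow,a_\downarrow$ and their adjoints already generate every device operator. Both theorems hold for every finite $U$, magnetic field and voltage, and every nonzero tunneling strength. This includes temperatures below the Kondo temperature.

### B. Parallel double dots

Let $H_S=E_1n_1+E_2n_2+Un_1n_2$ and $\Delta=E_1-E_2$. With equal coupling magnitudes and flux phase $\varphi$, the leads couple to $d_1+d_2$ and $d_1+e^{i\varphi}d_2$. If $\varphi\notin2\pi\mathbb Z$, these are linearly independent and (B) holds.

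Otherwise, put $d_\pm=(d_1\pm d_2)/\sqrt2$. The identities

$$
n_+H_S(1-n_+)=\tfrac12\Delta\,d_+^\dagger d_-,\qquad [d_+,d_+^\dagger d_-]=d_-
$$

show that (B) holds whenever $\Delta\ne0$.

The only exceptional points are $\Delta=0$, $\varphi\in2\pi\mathbb Z$. There $n_-$ is conserved and the steady state is not unique, so (B) cannot simply be dropped. These are the points at which Ref. [1] finds current switching and a divergent Fano factor at large bias. Theorem 1 shows that, at any finite interaction, coupling and voltage, no cumulant rate is singular anywhere else in the $(\Delta,\varphi)$ plane.

### C. Majorana probe and qubit measured by a transistor

For $H_S=\epsilon_Dd^\dagger d+\frac i2\epsilon_M\gamma_1\gamma_2+\lambda(d-d^\dagger)\gamma_1$, only $d$ couples to the leads. The commutator $[H_S,d]$ supplies $\gamma_1$, and $[H_S,\gamma_1]$ then supplies $\gamma_2$. Thus (B) holds when $\lambda\epsilon_M\ne0$.

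For a charge qubit coupled to a transistor level by $U|a\rangle\langle a|\,n_c$, an operator commuting with $a_c$ and $a_c^\dagger$ acts on the qubit alone. If it also commutes with $H_S$ and $U\neq0$, it commutes with both $|a\rangle\langle a|$ and the qubit Hamiltonian. Thus (B) holds when $U$ and the qubit tunneling amplitude are nonzero.

## VI. Concluding Remarks

We have shown that the single-eigenvalue description of counting statistics, familiar from Eq. (1), is exact at arbitrary coupling for every device satisfying (A) and (B). For the Lorentzian leads used with the SCBA in Ref. [1], the finite closure controls every cumulant rate of an interacting device at all times.

The gap $g$ is obtained by a compactness argument. We have no explicit estimate of it, or of $C$ and $M_0$, and these constants may deteriorate rapidly at low temperature. The finite-time bounds of Ref. [14], in contrast, track the temperature explicitly. Zero temperature, the strict wide-band limit, bands with sharp edges and the point-contact detector are not covered. The truncated weights $P(n,t)$ are not guaranteed to be nonnegative.

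Several ingredients come from earlier work. Equation (8) is a fermionic hierarchy [6] with counting fields [7]. Condition (B) is the usual irreducibility condition of Markovian and weak-coupling theory [10,18]. The use of smeared probes resembles the Reeh–Schlieder argument [23]. Geometric grouping of bath frequencies is familiar from kernel compression [13,24], and Lemma 2 uses exponential weights in the manner of Combes and Thomas [25]. To our knowledge, the new contributions are the dominant-eigenvalue theorem without a small parameter, its proof through Eq. (20), and the closure of subpolynomial size with a time-uniform error.
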